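# A short proof of Rahnama Rad's support recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahnama Rad (2009) bounded the probability that exhaustive least squares selects the wrong support in sparse Gaussian regression. His sample size matches the information-theoretic lower bound up to a constant factor. We give a one-page proof of a stronger bound under weaker hypotheses, using only the moment generating functions of normal and central chi-square variables and elementary inequalities. The 2009 statement omits a constant that is present in its own argument, and without that constant it is false. We prove it with the best possible value of this constant.

## 1. The theorem, earlier work, and what is new

Let $1\le k<p$ and $n>k$. We observe $X\in\mathbb R^{n\times p}$ and
$$y=X\beta+\varepsilon,\qquad \varepsilon\sim N(0,I_n).$$
The vector $\beta$ has support $T$ of size $k$, and $\beta_{\min}=\min_{i\in T}|\beta_i|$. *Gaussian design* means that the entries of $X$ are i.i.d. $N(0,1)$ and independent of $\varepsilon$.

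For $F\subseteq\{1,\dots,p\}$, let $\Pi_F$ be the orthogonal projection onto the span of the columns $X_F$, and put $R_F=\|(I-\Pi_F)y\|^2$. The decoder returns a set $\widehat T$ of size $k$ that minimizes $R_F$, with ties broken arbitrarily. Logarithms are natural, and throughout
$$m=n-k,\qquad q=p-k,\qquad B=\frac{C-5}{2}.$$

### The theorem

Here is the main theorem of [1] (Theorem 2 there), with one constant $\kappa>0$ made explicit.

> **Statement $\mathsf S(\kappa)$.** Under Gaussian design, suppose that $p>2k$,
> $$m\beta_{\min}^2>\frac{4(1+k\beta_{\min}^2)^2}{k\beta_{\min}^2},\tag{1}$$
> and
> $$m>C\max\left\{\frac{\log(kq)}{\log(1+\kappa\beta_{\min}^2)},\ \frac{k\log(q/k)+\log k}{\log(1+\kappa k\beta_{\min}^2)}\right\}.\tag{2}$$
> Then
> $$\Pr(\widehat T\ne T)\le ke^{5/2}\max\{q^{-B},(eq/k)^{-kB}\}.\tag{3}$$

The preprint prints $\kappa=1$. Its argument works with $\kappa=3-2\sqrt2\approx0.17$ and drops this factor in the last step. The factor does not affect the order of the sample size, but it cannot be dropped: Section 4 shows that $\mathsf S(1)$ is false. Our comments on the argument of [1] concern the 2009 preprint only.

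### Earlier work

Wainwright [2] proved that a sample size of order
$$k\log(p/k)+\beta_{\min}^{-2}\log q$$
suffices. Ndaoud and Tsybakov [4] attain this order in polynomial time, and Gao and Aragam [5] give a recent proof for correlated designs. These bounds lack the gain of a factor $\log(1+k\beta_{\min}^2)$ in (2). That gain is what makes the theorem match, in order, the necessary conditions of Wang, Wainwright and Ramchandran [3]. According to [4], the journal version of [1] establishes the matching order in the range $1/k\lesssim\beta_{\min}^2\lesssim1$.

For fixed designs, [6, 7] prove recovery under a separation of order $\log p$ per wrongly selected variable. Scarlett and Cevher [8] obtain sharp constants in particular asymptotic regimes by information-density methods. The shortest earlier argument I know for the finite-sample statement above is the one in [1]. Section 5 compares it with ours.

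### What is new

The main contribution is a short proof of the following theorem.

**Theorem 1.** *Assume Gaussian design and put $a=\beta_{\min}^2/4$. Let $C\ge5$, and suppose that*
$$m\ge4k,\qquad m\ge C\max\left\{\frac{\log(kq)}{\log(1+a)},\ \frac{k\log(q/k)}{\log(1+ka)}\right\}.\tag{4}$$
*Then*
$$\Pr(\widehat T\ne T)\le e^{\sqrt2}\,(kq)^{-B}.$$

The theorem needs neither $p>2k$ nor any restriction on the range of $\beta_{\min}$. Its bound is smaller than (3) by a factor of more than $k^{B+1}$.

Section 2 contains the whole proof. Section 3 deduces $\mathsf S(\kappa)$ for all $\kappa\le1/4$, together with the other results of [1]. Section 4, which the proof does not use, shows that $\mathsf S(\kappa)$ fails for every $\kappa>1/4$.

## 2. Proof of Theorem 1

We use the standard formulas
$$\mathbb E\,e^{\langle w,\varepsilon\rangle}=e^{\|w\|^2/2},\qquad \mathbb E\,e^{t\chi_r^2}=(1-2t)^{-r/2}\quad(t<1/2).$$

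### Step 1: one wrong support

Fix any matrix $X$ and any set $F$ of size $k$ with $|F\setminus T|=d\ge1$. Put
$$v=(I-\Pi_F)X_{T\setminus F}\beta_{T\setminus F},\qquad Q=\Pi_F-\Pi_{T\cap F}.$$
Then
$$R_F=\|v\|^2+2\langle v,\varepsilon\rangle+\|\varepsilon\|^2-\|\Pi_F\varepsilon\|^2,$$
$$R_T=\|\varepsilon\|^2-\|\Pi_T\varepsilon\|^2\le\|\varepsilon\|^2-\|\Pi_{T\cap F}\varepsilon\|^2.$$
The matrix $Q$ is an orthogonal projection of rank at most $d$, and subtraction gives
$$R_T-R_F\le\|Q\varepsilon\|^2-2\langle v,\varepsilon\rangle-\|v\|^2.$$
Since $Qv=0$, **the two random terms on the right are independent**. Markov's inequality therefore gives
$$\Pr(R_F\le R_T\mid X)\le \mathbb E\,e^{\|Q\varepsilon\|^2/4}\cdot\mathbb E\,e^{-\langle v,\varepsilon\rangle/2}\cdot e^{-\|v\|^2/4}\le2^{d/2}e^{-\|v\|^2/8}.\tag{5}$$

Under Gaussian design, $X_{T\setminus F}\beta_{T\setminus F}$ is independent of $X_F$ and has law $N(0,sI_n)$, where $s=\|\beta_{T\setminus F}\|^2\ge4da$. Hence $\|v\|^2\sim s\chi_m^2$, and the mean of the right side of (5) is at most $2^{d/2}(1+da)^{-m/2}$. The union bound over $F$ yields
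$$\Pr(\widehat T\ne T)\le\sum_{d=1}^k\binom kd\binom qd\,2^{d/2}(1+da)^{-m/2}.\tag{6}$$

### Step 2: the sum

Fix $1\le d\le k$, and put
$$u=\frac mC,\qquad x=1+da,\qquad z=\frac{x}{1+a}\ge1.$$
By (4) and Bernoulli's inequality,
$$(1+a)^u\ge kq,\qquad x^u\ge(1+ka)^{ud/k}\ge(q/k)^d.$$
Since $m/2=u(5/2+B)$, the first of these gives
$$x^{m/2}\ge(kq)^B\,W,\qquad\text{where } W=(x^{5/2}z^B)^u.$$

*Case 1: $\frac52\log x\ge d\log(1+a)$.* Then $W\ge(1+a)^{ud}\ge(kq)^d$.

*Case 2: $\frac52\log x<d\log(1+a)$.* Then both $x$ and $z$ are large.

- We have $\log x<\frac25(x-1)$. Since $\log$ is concave and $\log5>\frac85$, this forces $x>5$.
- The function $t\log t$ is convex and vanishes at $1$, so $x\log x\ge d(1+a)\log(1+a)>\frac52(1+a)\log x$. Thus $z>5/2$.

Using $5^{3/2}>(5/2)^{5/2}$ and then $m\ge4k$, we obtain
$$W=x^u\,(x^{3/2}z^B)^u\ge(q/k)^d(5/2)^{m/2}\ge(q/k)^d(25/4)^k.$$

In either case $1/W\le(kq)^{-d}+(k/q)^d(4/25)^k$. Substitute this in (6). Use $\binom qd\le q^d/d!$ in both resulting sums, and $\binom kd\le k^d$ in the first:
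$$
\begin{aligned}
(kq)^B\Pr(\widehat T\ne T)
&\le\sum_{d=1}^k\frac{2^{d/2}}{d!}+\Big(\frac4{25}\Big)^k\sum_{d=1}^k\binom kd2^d\,\frac{(k/\sqrt2)^d}{d!}\\
&\le e^{\sqrt2}-1+\Big(\frac4{25}\Big)^k3^ke^{k/\sqrt2}\\
&\le e^{\sqrt2}.
\end{aligned}
$$
The second line uses $t^d/d!\le e^t$ and the binomial theorem. The last uses $3e^{1/\sqrt2}<6.1<25/4$. ∎

## 3. The results of the 2009 paper

**Corollary 2.** *$\mathsf S(\kappa)$ holds for every $0<\kappa\le1/4$, and in particular for $\kappa=3-2\sqrt2$. If instead the printed hypothesis $\kappa=1$ is kept, then (3) holds with $(C-20)/8$ in place of $B$.*

*Proof.* The bound (3) is trivial when $B\le0$, so assume $B>0$. The right side of (1) exceeds $4k\beta_{\min}^2$, so $m>4k$. For $\kappa\le1/4$, condition (2) implies the rest of (4). Theorem 1 then gives (3), because $e^{\sqrt2}(kq)^{-B}\le ke^{5/2}q^{-B}$.

For the second assertion, use $\log(1+t)\le4\log(1+t/4)$. It shows that (2) with parameters $(\kappa,C)=(1,C)$ implies (2) with parameters $(1/4,C/4)$. ∎

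The asymptotic result [1, Corollary 3] follows with an explicit constant and without condition (1).

**Corollary 3.** *Assume Gaussian design. Let $n$, $k$ and $\beta$ depend on $p$, with $p>2k$ and*
$$n\ge65M,\qquad M=\max\left\{\frac{\log(p-k)}{\log(1+\beta_{\min}^2)},\ \frac{k\log(p/k)}{\log(1+k\beta_{\min}^2)},\ k\right\}.$$
*Then almost surely $\widehat T=T$ for all large $p$. For those $p$, the fitted coefficients equal those of the least squares oracle that knows $T$.*

*Proof.* We have $m\ge64M$. Since $\log(kq)\le2\log q$ and $\log(1+t)\le4\log(1+t/4)$, the maximum in (4) is at most $8M$. So Theorem 1 applies with $C=8$. As $kq\ge p-1$, the error probability is at most $e^{\sqrt2}(p-1)^{-3/2}$. This is summable, and the Borel–Cantelli lemma finishes the proof. ∎

The corollary in [1] inherits the assumption $p>2k$ from Theorem 2 there, and some such assumption is needed. Indeed, let $k=p-1\ge2$ and let every nonzero coefficient equal $k^{-1/2}$. Then $M=k$, while two different supports give laws at Kullback–Leibler divergence $n/k$. They cannot be reliably distinguished with $n=O(M)$.

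Finally, [1, Theorem 1] concerns an arbitrary fixed $X$. Its proof gives
$$\Pr(\widehat T=F\mid X)\le e^{d/2-c\|v\|^2},\qquad c=\frac{3-2\sqrt2}{2}.$$
Inequality (5) improves both constants, since $2<e$ and $c<1/8$. The statement in [1] prints $\|v\|$ without the square. That version also follows: it is weaker when $\|v\|\ge1$ and trivial when $\|v\|<1$.

## 4. The constant $1/4$ is best possible

**Proposition 4.** *For every $\kappa>1/4$, the statement $\mathsf S(\kappa)$ fails for every sufficiently large fixed $C$.*

*Proof.* Take $k=1$ and $\beta=(b,0,\dots,0)$ with $b>0$. The decoder errs whenever $y$ has a larger squared empirical correlation (uncentred) with the second column of $X$ than with the first. We bound the probability of this event from below by the usual change of measure from large deviation theory.

The triples $(X_{i1},\varepsilon_i,X_{i2})$ are i.i.d. with law $P_0=N(0,I_3)$. Define another law $P_1$ by taking independent variables $X_{i1}\sim N(0,1/b)$ and $\varepsilon_i,\varepsilon_i'\sim N(0,2)$, and setting
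$$X_{i2}=\frac{bX_{i1}+\varepsilon_i+\varepsilon_i'}{\sqrt{b+4}}.$$
Under $P_1$, the squared correlations of $y_i=bX_{i1}+\varepsilon_i$ with $X_{i1}$ and $X_{i2}$ are, respectively,
$$\frac b{b+2}<\frac{b+2}{b+4}.$$
The covariance matrix $\Sigma$ of $P_1$ has trace $3+1/b$ and determinant $4/(b(b+4))$. Hence
$$D:=\mathrm{KL}(P_1\|P_0)=\tfrac12(\operatorname{tr}\Sigma-3-\log\det\Sigma)=\frac1{2b}+\frac12\log\Big(b+\frac{b^2}4\Big).$$

Fix $\eta>0$. Let $A_n$ be the event that the second column has the larger squared empirical correlation and that $\log(dP_1^n/dP_0^n)\le n(D+\eta)$. The law of large numbers gives $P_1^n(A_n)\to1$. Also $P_0^n(A_n)\ge e^{-n(D+\eta)}P_1^n(A_n)$. Since $\eta$ is arbitrary,
$$\Pr(\widehat T\ne T)\ge e^{-nD-o(n)},\tag{7}$$
uniformly in $p\ge2$.

As $b\to\infty$ we have $e^{2D}\sim b^2/4$. Since $\kappa>1/4$, we can fix $b$ with $\frac12\log(1+\kappa b^2)>D$. Since $B/C\to1/2$, every sufficiently large $C$ satisfies
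$$D':=\frac BC\log(1+\kappa b^2)>D.$$
Fix such a $C$, let $p\to\infty$, and let $n$ be the least integer satisfying (2). Then
$$n=\frac{C\log q}{\log(1+\kappa b^2)}+O(1),$$
so (1) holds for large $p$. The right side of (3) is $e^{5/2}q^{-B}=e^{-nD'+O(1)}$, which contradicts (7). ∎

For the printed value $\kappa=1$, one can take $b=4$ and $C=30$. Then $D<1.17$ and $D'>1.18$.

## 5. Comparison and credit

The argument in [1] has two substantial parts, and we replace both.

**The bound for one support.** In [1], one computes the moment generating function of the indefinite noncentral quadratic form $y^{\top}(\Pi_F-\Pi_T)y$. This requires a matrix Gaussian integral, the pairing of the eigenvalues of a difference of projections, a determinant estimate, a resolvent estimate and an optimization. Step 1 needs none of these. Replacing $\Pi_T$ by $\Pi_{T\cap F}$ leaves two independent scalar variables, and it also gives better constants. Step 1 likewise avoids the noncentral chi-square tail bounds and auxiliary good events of [2].

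**The sum over supports.** In [1], the sum is reduced to its terms $d=1$ and $d=k$ by asserting that (1) makes
$$f(d)=d\Big(\frac52+\log\frac{kq}{d^2}\Big)-\frac m2\log(1+2cd\beta_{\min}^2)$$
convex on $[1,k]$. This step has a gap. The inequality $f''(1)\ge0$ requires $c^2m\beta_{\min}^4\ge1$. That fails for large $k$ in the admissible regime $p=3k$, $\beta_{\min}^2=1/k$, $m\asymp k\log k$. Step 2 does not need to locate the largest term, and it covers all parameter values.

**Credit.** The expansion of the residuals and the union bound organized by overlap follow Wainwright [2]. Averaging a fixed-design Chernoff bound against the $\chi_m^2$ law is Rahnama Rad's idea [1]. Subtracting the projection onto the shared columns is a familiar device in the analysis of subset selection; I recall it from [2, 7]. The exponent $\log(1+\beta_{\min}^2/4)$ also appears in the Hamming risk bounds of [4]. To my knowledge, the factorized bound (5), the two-case summation in Step 2 and the exact range $\kappa\le1/4$ are new. No result from the references is used in the proofs.
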